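\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\newcommand\IN{\mathbb{N}}
\newcommand\IZ{\mathbb{Z}}
\newcommand\cA{\mathcal{A}}
\newcommand\one{\mathbf{1}}
\newcommand\udens{\overline{\operatorname{dens}}}
\newcommand\ldens{\underline{\operatorname{dens}}}
\newcommand\dist{\operatorname{dist}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{Inverses of frequently hypercyclic bilateral shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
\textsc{Abstract}. We prove that an invertible frequently hypercyclic weighted shift on $c_0(\IZ)$ has a frequently hypercyclic inverse, which settles a problem of Bayart and Ruzsa and of Grosse-Erdmann. We then determine all sequence spaces with a symmetric basis on which this holds: they are $c_0(\IZ)$ and the spaces that contain no copy of $c_0$. The corresponding classification for upper frequent hypercyclicity is also obtained, and it turns out to be different.
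\end{quote}

\section{Introduction}

Bayart and Grivaux \cite{BaGr06} asked whether frequent hypercyclicity passes from an invertible operator to its inverse. Menet showed that it does not. He constructed a counter-example on $\ell^1$ in \cite{Men22}, and counter-examples for upper frequent hypercyclicity on $\ell^p$, $1\leq p<\infty$, in \cite{Men20}. These are operators of C-type or generalisations of them, and they leave the following older problem untouched, see \cite[p.~707]{BaRu15} and \cite{Gro19}.

\begin{question}[Bayart, Ruzsa; Grosse-Erdmann]\label{q1}
If an invertible weighted shift on $c_0(\IZ)$ is frequently hypercyclic, must its inverse be frequently hypercyclic?
\end{question}

On $\ell^p(\IZ)$ the answer is positive because there frequently hypercyclic shifts are chaotic \cite{BaRu15}. Charpentier, Grosse-Erdmann and Menet \cite{CGM21} traced this phenomenon to the bounded completeness of the basis, so that it is of no help on $c_0(\IZ)$. On that space, Bayart and Ruzsa characterised frequent hypercyclicity by a condition on differences of return times, which is unchanged by inversion, together with a convergence condition, which is not. Grosse-Erdmann \cite{Gro19} eliminated the convergence condition for \emph{upper} frequent hypercyclicity by a Baire category argument, and deduced that this property passes to the inverse. He repeated the question of whether the condition can also be eliminated for frequent hypercyclicity, where category arguments are not available.

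We show that it can, in every sequence space with an unconditional basis. This answers Question \ref{q1}.

\begin{theorem}\label{t-c0}
An invertible weighted backward shift $B_w$ on $c_0(\IZ)$ is frequently hypercyclic if and only if $B_w^{-1}$ is.
\end{theorem}

With both $\ell^p(\IZ)$ and $c_0(\IZ)$ on the positive side, one may expect the same conclusion whenever the basis is unconditional. This is false. In fact, among the spaces with a symmetric basis, the two reasons just given for a positive answer are the only ones.

\begin{theorem}\label{t-fhc}
Let $X$ be a Banach sequence space over $\IZ$ in which $(e_n)_{n\in\IZ}$ is a symmetric basis. The following are equivalent.
\begin{itemize}
\item[\rm (a)] Every invertible frequently hypercyclic weighted shift on $X$ has a frequently hypercyclic inverse.
\item[\rm (b)] Either $X=c_0(\IZ)$ or the basis is boundedly complete.
\end{itemize}
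\end{theorem}

By James's theorem \cite[Theorem 1.c.10]{LiTz77}, bounded completeness means here that $X$ contains no copy of $c_0$. Thus the question of Bayart and Grivaux has counter-examples among weighted shifts after all, for instance on the closure of the finite sequences in weak $\ell^p$.

For upper frequent hypercyclicity there are fewer exceptional spaces. Write $\varphi(n)=\|e_1+\dots+e_n\|$, and let $(x_n^*)_{n\geq1}$ be the decreasing rearrangement of $|x|$. We say that $X$ is \emph{of weak type} if its norm is equivalent to $\sup_n\varphi(n)x_n^*$.

\begin{theorem}\label{t-ufhc}
Let $X$ be as in Theorem \ref{t-fhc}. The following are equivalent.
\begin{itemize}
\item[\rm (a)] Every invertible upper frequently hypercyclic weighted shift on $X$ has an upper frequently hypercyclic inverse.
\item[\rm (b)] Either $X=c_0(\IZ)$ or $X$ is not of weak type.
\end{itemize}
\end{theorem}

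So $c_0(\IZ)$ is the only space of weak type on which the main theorem of \cite{Gro19} is true.

Section \ref{s-nn} contains the notation and the characterisation from \cite{Gro19} on which we rely. The convergence condition is removed in Section \ref{s-conv}. In Section \ref{s-pos} we deduce a general form of Theorem \ref{t-c0}, which needs no symmetry of the basis and covers many notions of density at once. Section \ref{s-con} sets up a construction of shifts on symmetric spaces. It is applied in Sections \ref{s-fhc} and \ref{s-ufhc} to complete the proofs of Theorems \ref{t-fhc} and \ref{t-ufhc}. In Section \ref{s-arb} we show that Theorem \ref{t-c0} does not extend to all Furstenberg families.

\section{Terminology and notation}\label{s-nn}

We write $\IN=\{1,2,\ldots\}$, and intervals are intervals of integers. Sequences indexed by $\IN$ are extended to $\IZ$ by zero, and `decreasing' is meant in the weak sense. General references are \cite{GrPe11} for linear dynamics and \cite{LiTz77} for bases.

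A \emph{Furstenberg family} is a non-empty family $\cA$ of subsets of $\IN_0$ that is closed under taking supersets. An operator $T$ is \emph{$\cA$-hypercyclic} if some vector $x$ satisfies $\{n\geq 0:T^nx\in U\}\in\cA$ for all non-empty open sets $U$. The families of sets with $\ldens A>0$ and with $\udens A>0$ give \emph{frequent} and \emph{upper frequent hypercyclicity}. Both are of the following kind.

\begin{definition}
A \emph{mean} is a sequence $(\mu_N)$ of probability measures on $\IZ$, carried by $\IN_0$, such that $\sum_{n\in\IZ}|\mu_N(n+1)-\mu_N(n)|\to0$. A set $S$ is \emph{null} for this mean if $\mu_N(S)\to0$. The families
\[
\{A\subset\IN_0:\liminf_N\mu_N(A)>0\}\quad\text{and}\quad\{A\subset\IN_0:\limsup_N\mu_N(A)>0\}
\]
are called \emph{density families}.
\end{definition}

The Ces\`aro, logarithmic and Abel means are examples. For any mean we have $\mu_N(S+t)-\mu_N(S)\to0$ for all $S\subset\IZ$ and $t\in\IZ$.

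Throughout, $X$ is a real or complex Banach sequence space over $\IZ$ in which the unit sequences $(e_n)$ form a normalised unconditional basis. After renorming we may assume that $|x|\leq|y|$ implies $\|x\|\leq\|y\|$. For an arbitrary sequence $x$ we put $\|x\|=\sup_N\|x\one_{[-N,N]}\|$ and, following \cite{Gro19},
\[
\widehat X=\{x:\|x\|<\infty\}.
\]
Then $\|x\|_\infty\leq\|x\|\leq\|x\|_1$, and $x\in X$ if and only if $\|x\one_{\{|n|>N\}}\|\to0$. In particular $X\subset\widehat X\cap c_0(\IZ)$. The basis is \emph{boundedly complete} if $X=\widehat X$.

When the basis is symmetric we also assume, again after renorming, that permutations of the coordinates are isometries. The function $\varphi$ is then non-decreasing and subadditive, and $\varphi(n)x_n^*\leq\|x\|$. It is bounded exactly when $X=c_0(\IZ)$; in all other cases $\widehat X\subset c_0(\IZ)$. Moreover, $X$ is of weak type if and only if $1/\varphi=(1/\varphi(n))_{n\geq1}$ belongs to $\widehat X$.

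Let $B_w(x_n)=(w_{n+1}x_{n+1})$ be an operator on $X$, where the weights $w_n$ are non-zero. Fix a non-zero sequence $v$ with $v_{n-1}=w_nv_n$ for all $n\in\IZ$. It is unique up to a constant factor, which will play no role. We measure sets $S\subset\IZ$ by
\[
\nu(S)=\|v\one_S\|\in[0,\infty].
\]
This set function is monotone and countably subadditive. Since $B_w(v_ne_n)=v_{n-1}e_{n-1}$, we have $\nu(S-1)\leq\|B_w\|\nu(S)$. If $B_w$ is invertible then
\begin{equation}\label{eq-shift}
\nu(S+t)\leq M^{|t|}\nu(S),\quad t\in\IZ,\qquad\text{where } M=\max(\|B_w\|,\|B_w^{-1}\|).
\end{equation}
Finally, for $A\subset\IN_0$ and $m\in\IN_0$ we write
\[
A[m]=\{n-m:n\in A,\ n\neq m\}.
\]

The following is Theorem 15 of \cite{Gro19} in our notation; we quote that paper by the numbering of its arXiv version. For invertible shifts on $c_0(\IZ)$ and frequent hypercyclicity the result goes back to \cite[Theorem 12]{BaRu15}.

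\begin{theorem}[Grosse-Erdmann]\label{t-GE}
Let $B_w$ be an operator on $X$ and $\cA$ a Furstenberg family. Then $B_w$ is $\cA$-hypercyclic if and only if there are pairwise disjoint sets $A_p\in\cA$, $p\geq1$, and numbers $\varepsilon_r\to0$ such that, for all $p,q\geq1$,
\begin{itemize}
\item[\rm (C)] $v\one_{A_p+p}\in X$;
\item[\rm (D)] $\nu(A_p[m]+j)\leq\varepsilon_{\max(p,q)}$ whenever $m\in A_q$ and $|j|\leq p$.
\end{itemize}
If $B_w$ is invertible, these conditions may be replaced by
\begin{itemize}
\item[\rm (C$^+$)] $v\one_{A_p}\in X$;
\item[\rm (D$^+$)] $\nu(A_p[m])\leq\varepsilon_{\max(p,q)}$ whenever $m\in A_q$.
\end{itemize}
\end{theorem}

In \cite{Gro19} the bound is written as a strict one by $\min(\varepsilon_p,\varepsilon_q)$. This is equivalent, as one sees on replacing $\varepsilon_r$ by $1/r+\sup_{s\geq r}\varepsilon_s$.

Reflection of the indices turns $B_w^{-1}$ into a weighted backward shift on the reflected space, with associated sequence $(v_{-n})$. Hence $B_w^{-1}$ is $\cA$-hypercyclic if and only if there are pairwise disjoint sets $A_p\in\cA$ and numbers $\varepsilon_r\to0$ such that, for all $p,q\geq1$,
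\begin{itemize}
\item[(C$^-$)] $v\one_{-A_p}\in X$;
\item[(D$^-$)] $\nu(-A_p[m])\leq\varepsilon_{\max(p,q)}$ whenever $m\in A_q$.
\end{itemize}

\section{Removing the convergence condition}\label{s-conv}

We begin with two standard facts. The first is behind the classical result that the difference set of a set of positive density has bounded gaps, see \cite{StTi79}, \cite{BaRu15}. The second is a form of the Koopman--von Neumann lemma.

\begin{lemma}\label{l-thick}
If $D\subset\IN_0$ contains arbitrarily long intervals, then there are integers $0=t_1<t_2<\cdots$ with $t_j-t_i\in D$ for all $i<j$.
\end{lemma}

\begin{proof}
Given $t_1,\ldots,t_j$, choose $t_{j+1}>t_j$ such that $[t_{j+1}-t_j,t_{j+1}]\subset D$.
\end{proof}

\begin{lemma}\label{l-null}
If $S_1,S_2,\ldots\subset\IN_0$ are null for a mean $(\mu_N)$, then there is a null set $Z$ such that every $S_k\setminus Z$ is finite.
\end{lemma}

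\begin{proof}
For fixed $k$, only finitely many $N$ satisfy $\mu_N(S_k)>2^{-k}$. Hence there is $R_k$ such that $\mu_N(S_k\cap[R_k,\infty))\leq2^{-k}$ for all $N$. By dominated convergence, $Z=\bigcup_k(S_k\cap[R_k,\infty))$ is null.
\end{proof}

The key observation is that a set with arbitrarily small left translates is itself small at infinity, once a null set has been discarded.

\begin{proposition}\label{p-key}
Let $B_w$ be an operator on $X$ and $(\mu_N)$ a mean. If $A\subset\IN_0$ satisfies
\[
\inf_{m\geq0}\nu(A-m)=0,
\]
then there is a null set $Z$ such that $v\one_{A\setminus Z}\in X$.
\end{proposition}

\begin{proof}
Let $\eta>0$ and $K=\max(1,\|B_w\|)$. For each $k\geq1$ choose $m_k\geq0$ with $(k+1)K^k\nu(A-m_k)\leq2^{-k}\eta$, and put $D=\bigcup_k[m_k,m_k+k]$. Then
\[
\nu(A-D)\leq\sum_{k\geq1}\sum_{j=0}^k\nu(A-m_k-j)\leq\eta.
\]
Consider $S=A\setminus(A-D)$. No two elements $s,s'$ of $S$ satisfy $s-s'\in D$, since this would give $s'\in A-D$. Therefore, if $(t_i)$ is taken from Lemma \ref{l-thick}, the sets $S+t_i$ are pairwise disjoint. It follows that $r\limsup_N\mu_N(S)\leq1$ for every $r$, so that $S$ is null. Moreover $\nu(A\setminus S)\leq\eta$.

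Taking $\eta=1/k$ we obtain null sets $S_k$ with $\nu(A\setminus S_k)\leq1/k$. Let $Z$ be given by Lemma \ref{l-null}. For each $k$ and all large $R$, the set $(A\setminus Z)\cap(R,\infty)$ is contained in $A\setminus S_k$. Hence $\nu((A\setminus Z)\cap(R,\infty))\to0$ as $R\to\infty$.
\end{proof}

\begin{theorem}\label{t-drop}
Let $\cA$ be a density family. Then the conditions {\rm (C)}, {\rm (C$^+$)} and {\rm (C$^-$)} may be omitted from the characterisations in Section \ref{s-nn}.
\end{theorem}

\begin{proof}
Suppose that the pairwise disjoint sets $A_p\in\cA$ satisfy (D), and fix $p$. If $q>p$ and $m\in A_q$, then $m\notin A_p$, so that
\[
\nu(A_p+p-m)=\nu(A_p[m]+p)\leq\varepsilon_q.
\]
Thus Proposition \ref{p-key} applies to $A_p+p$ and the mean that defines $\cA$. It yields a null set $Z_p$. The sets $A_p\setminus(Z_p-p)$ still belong to $\cA$ and satisfy (D), and they also satisfy (C). For (C$^+$) we argue in the same way with $A_p$ in place of $A_p+p$. The claim for (C$^-$) follows by reflection.
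\end{proof}

\begin{remark}
By \cite[Theorem 6]{Gro19}, condition (D) alone characterises when $B_w:\widehat X\to\widehat X$ has an orbit that visits every neighbourhood of every point of $X$ along a set in $\cA$. For density families this property is therefore equivalent to $\cA$-hypercyclicity on $X$. For upper Furstenberg families the equivalence is \cite[Theorem 11]{Gro19}.
\end{remark}

\section{Shifts on $c_0(\IZ)$ and related spaces}\label{s-pos}

The next lemma is a bilateral version of a result of \cite[Section 2]{CGM21}, which in turn builds on \cite{BaRu15}. We repeat their averaging argument, for a general mean. The lemma is not needed when $X=c_0(\IZ)$.

\begin{lemma}\label{l-bdd}
If $B_w$ is invertible and $\cA$-hypercyclic for some density family $\cA$, then $v\in\widehat X$.
\end{lemma}

\begin{proof}
By (D$^+$) there are $A\in\cA$ and $K>0$ with $\nu(A-m)\leq K$ for all $m\in A$. Passing to a subsequence of the mean, we may assume that
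\[
\gamma(k)=\lim_N\mu_N(A\cap(A-k))=\lim_N\sum_{m\in A}\mu_N(m)\one_{A-m}(k)
\]
exists for all $k\in\IZ$ and that $\delta=\gamma(0)>0$. The second expression and convexity give $\|v\gamma\|\leq K$. Hence $F=\{k:\gamma(k)>\delta^2/2\}$ satisfies $\nu(F)<\infty$.

For all $s,t\in\IZ$ we have $\mu_N((A+s)\cap(A+t))\to\gamma(t-s)$; in particular $F=-F$. Suppose that $\IN_0\setminus F$ contains arbitrarily long intervals, and take $(t_i)$ from Lemma \ref{l-thick} for this set. The Cauchy--Schwarz inequality for $\sum_{i\leq r}\one_{A+t_i}$ gives in the limit $r^2\delta^2\leq r\delta+r^2\delta^2/2$, which is false for large $r$. So finitely many translates of $F$ cover $\IZ$, and $\nu(\IZ)<\infty$ by \eqref{eq-shift}.
\end{proof}

\begin{theorem}\label{t-pos}
Suppose that $X=\widehat X\cap c_0(\IZ)$, and let $\cA$ be a density family. Then an invertible weighted shift $B_w$ on $X$ is $\cA$-hypercyclic if and only if $B_w^{-1}$ is.
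\end{theorem}

\begin{proof}
By reflection it is enough to prove one implication, so let $B_w$ be $\cA$-hypercyclic. We first claim that
\[
\omega(t):=\nu(\{k:|v_k|\leq t\})\to0\quad\text{as }t\to0.
\]
For $X=c_0(\IZ)$ this is trivial. In general, $\omega$ is finite by Lemma \ref{l-bdd}. If the claim fails, there are $c>0$ and finite sets $S_j\subset\{k:|v_k|\leq1/j\}$ with $\nu(S_j)>c$. For $S=\bigcup_jS_j$ we have $v\one_S\in\widehat X\cap c_0(\IZ)=X$. Since no $v_k$ vanishes, any given finite set is disjoint from $S_j$ for large $j$. Hence $\nu(S_j)\to0$, a contradiction.

Now let $(A_p)$ and $(\varepsilon_r)$ satisfy (D$^+$). If $n\in A_p$, $m\in A_q$ and $n\neq m$, then
\[
|v_{m-n}|\leq\nu(A_q[n])\leq\varepsilon_{\max(p,q)}.
\]
Consequently $\nu(-A_p[m])\leq\omega(\varepsilon_{\max(p,q)})$ for all $m\in A_q$. This is (D$^-$), and Theorem \ref{t-drop} shows that $B_w^{-1}$ is $\cA$-hypercyclic.
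\end{proof}

The hypothesis holds for $c_0(\IZ)$ and whenever the basis is boundedly complete. We have thus proved Theorem \ref{t-c0} and the implication (b)$\Rightarrow$(a) of Theorem \ref{t-fhc}.

\section{A construction on symmetric spaces}\label{s-con}

From now on the basis of $X$ is symmetric. Let $h\in\widehat X$ be non-zero, non-negative and supported in $\IN$, and put
\[
v_n=\sum_{d\geq1}2^{-|n+d|}h(d),\qquad w_n=\frac{v_{n-1}}{v_n}\qquad(n\in\IZ).
\]
Then $\frac12\leq w_n\leq2$, so that $B_w$ is invertible on $X$. We call it the \emph{shift associated with $h$}.

\begin{lemma}\label{l-h}
Let $B_w$ be associated with $h$, and let $\cA$ be a Furstenberg family.
\begin{itemize}
\item[\rm (a)] Let $A_p\in\cA$ be pairwise disjoint and $\varepsilon_r\to0$. Suppose that for all $p,q\geq1$ and $m\in A_q$, with $r=\max(p,q)$, we have $|n-m|>r$ for $n\in A_p\setminus\{m\}$ and
\[
\|h\one_E\|\leq\varepsilon_r,\quad\text{where } E=\{m-n+i:n\in A_p,\ n<m,\ |i|\leq r\}.
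\]
Then $B_w$ is $\cA$-hypercyclic.
\item[\rm (b)] If $B_w^{-1}$ is $\cA$-hypercyclic, then there is $A\in\cA$ such that $h\one_A\in X$ and
\[
\{m\geq0:\|h\one_{A-m}\|<c\}\in\cA\quad\text{for every }c>0.
\]
\end{itemize}
\end{lemma}

\begin{proof}
We have $v_{-d}=\sum_{i\in\IZ}2^{-|i|}h(d+i)$ for all $d\in\IZ$. Since the norm is invariant under translations and reflection, this gives for $S\subset\IZ$ and $r\geq1$
\begin{equation}\label{eq-h}
\|h\one_S\|\leq\nu(-S)\leq3\|h\one_{S+[-r,r]}\|+2^{1-r}\|h\|.
\end{equation}

(a) Condition (C$^+$) holds because $v_n=2^{-n}v_0$ for $n\geq0$. For (D$^+$), apply \eqref{eq-h} to $S=-A_p[m]$. The elements $n>m$ of $A_p$ contribute only negative integers to $S+[-r,r]$, and $h$ vanishes there. Hence $\nu(A_p[m])\leq3\varepsilon_r+2^{1-r}\|h\|$.

(b) Take $(A_p)$ with (C$^-$) and (D$^-$), and let $A=A_1$. By \eqref{eq-h} we have $h\one_A\in X$, and $\|h\one_{A-m}\|\leq\varepsilon_q$ for all $m\in A_q$.
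\end{proof}

We will choose the sets $A_p$ inside lacunary blocks, and make $h$ small near the multiples of $4^p$. This device is taken from the examples on $c_0$ of Bayart and Ruzsa \cite{BaRu15}. Let
\[
U_p=\{2^{p-1}(2j+1):j\geq0\},\qquad I_u=[4^u,2\cdot4^u)\qquad(p,u\geq1).
\]
The arithmetic progressions $U_p$ partition $\IN$. We write $p(u)=p$ if $u\in U_p$, and note that $p(u)\leq u$. For $q,Q\geq0$ and $d\in\IN$ let
\[
P_q=4^q\IN+[-q,q],\qquad W_Q=\bigcup_{q>Q}P_q,\qquad\theta(d)=\min\{2^{-q}:d\in P_q\}.
\]
Here $P_0=\IN$, and each $d$ lies in only finitely many $P_q$. Since $P_q\cap[1,N]$ has at most $2(2q+1)4^{-q}N$ elements, we obtain
\begin{equation}\label{eq-theta}
\theta\geq2^{-Q}\text{ on }\IN\setminus W_Q,\qquad\udens W_Q\to0\text{ as }Q\to\infty.
\end{equation}

\begin{lemma}\label{l-blocks}
Suppose that $h\leq\theta f$ for some non-negative $f\in\widehat X$, and let $A_p\in\cA$ be subsets of $4^p\IN\cap\bigcup_{u\in U_p}I_u$. For $p,q\geq1$, $m\in A_q\cap I_u$ and $r=\max(p,q)$ put
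\[
E'=\{m-n+i:n\in A_p,\ n<4^u,\ |i|\leq r\}.
\]
Then all elements of $E'$ exceed $4^{u-1}$. If there are numbers $\varepsilon_r\to0$ such that always $\|h\one_{E'}\|\leq\varepsilon_r$, then the shift associated with $h$ is $\cA$-hypercyclic.
\end{lemma}

\begin{proof}
The sets $A_p$ are pairwise disjoint. Let $n\in A_p$ with $n<m$. If $n<4^u$, then $n\in I_{u'}$ for some $u'<u$. In that case $r\leq u\leq4^{u-1}$ and $m-n>2\cdot4^{u-1}$. This gives both $m-n>r$ and the assertion on $E'$.

If instead $n\in I_u$, then $p=q=r$ and $m-n\in4^r\IN$. So again $m-n>r$, and $m-n+[-r,r]\subset P_r$, where $h\leq2^{-r}f$. Lemma \ref{l-h}(a) therefore applies with the bound $\varepsilon_r+2^{-r}\|f\|$.
\end{proof}

\section{Frequent hypercyclicity on symmetric spaces}\label{s-fhc}

We now prove (a)$\Rightarrow$(b) of Theorem \ref{t-fhc}. By Lemma \ref{l-h}, the dynamics of $B_w$ depends on what one sees from a return time $m$ when looking back, and that of $B_w^{-1}$ on what one sees when looking ahead. We build $h$ from infinitely many pieces, each supported on certain residue classes modulo its own prime. Looking back, essentially one congruence condition on $m$ will suffice. Looking ahead, $m$ has to meet many such conditions at the same time, and a sieve leaves too few values of $m$.

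\begin{proof}[Proof of Theorem \ref{t-fhc}, {\rm (a)}$\Rightarrow$\/{\rm (b)}]
Assume that $X\neq c_0(\IZ)$ and $X\neq\widehat X$.

\medskip\noindent\emph{Step 1: the shift.}
An element of $\widehat X\setminus X$ lies in $c_0(\IZ)$. Its decreasing rearrangement $f$ is strictly positive on $\IN$, tends to zero, and belongs to $\widehat X\setminus X$. After scaling, $\|f\one_{(R,\infty)}\|>1$ for all $R$. Hence $\|\min(f,\eta)\|>1$ for all $\eta>0$.

Choose primes $b_1<b_2<\cdots$ with $b_k>8k$, and set
\[
R_k=b_1b_2\cdots b_{2k},\qquad G_k=b_k\IZ+[0,b_k/8],\qquad H_k=\{d\in\IZ:\dist(d,b_k\IZ)\geq b_k/4\}.
\]
Then $G_k$ consists of at least $b_k/8$ residue classes modulo $b_k$, and $H_k$ of at least $b_k/3$. Starting from $L_0=1$, define recursively $\eta_k=(4^kR_kL_{k-1})^{-1}$ and an integer $L_k$ so large that
\[
f_k=\min(f,\eta_k)\one_{[1,L_k]}\quad\text{satisfies}\quad\|f_k\|\geq1.
\]
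Since $\|f_k\|\leq\eta_kL_k$, we have $L_k\geq4^kR_kL_{k-1}$. Let
\[
h=\theta\sum_{k\geq1}f_k\one_{H_k\cap(L_{k-1},L_k]}.
\]
Then $0\leq h\leq\theta f$ and $h\neq0$. Let $B_w$ be the shift associated with $h$.

\medskip\noindent\emph{Step 2: $B_w$ is frequently hypercyclic.}
For $u\geq1$ let $k(u)$ be the least $k\geq1$ with $4^{u-1}\leq L_k$. This is non-decreasing in $u$ and tends to infinity. Define
\[
A_p=4^p\IN\cap\bigcup_{u\in U_p,\ k(u)\geq p}(I_u\cap G_{k(u)}).
\]
If $u\in U_p$ and $k=k(u)\geq\max(p,2)$, then
\[
4^u>4L_{k-1}\geq4^kR_{k-1}\geq4^pb_k.
\]
The set $4^p\IZ\cap G_k$ has period $4^pb_k$, and by the Chinese remainder theorem it has at least $b_k/8$ elements in each period. Hence $A_p\cap I_u$ has at least $4^{u-p}/16$ elements. As $U_p$ has bounded gaps, $A_p$ has positive lower density.

Let $m\in A_q\cap I_u$, $r$ and $E'$ be as in Lemma \ref{l-blocks}. Suppose that an element $d=m-n+i$ of $E'$, with $n\in A_p\cap I_{u'}$ and $u'<u$, belongs to $H_k\cap(L_{k-1},L_k]$. Then $4^{u-1}<d\leq L_k$, so that $k\geq k(u)\geq k(u')$. Since $k(u)\geq q$ and $k(u')\geq p$, we get $k\geq r$.

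If we had $k(u')=k$, then both $m$ and $n$ would lie in $G_k$. This would give $\dist(d,b_k\IZ)\leq b_k/8+r<b_k/4$, contrary to $d\in H_k$. Thus $k(u')<k$, and hence $n<2\cdot4^{u'}\leq8L_{k-1}$.

It follows that $E'\cap H_k\cap(L_{k-1},L_k]$ is empty for $k<r$, and has at most $8L_{k-1}(2k+1)$ elements for $k\geq r$. On this set $h\leq\eta_k$, so that
\[
\|h\one_{E'}\|\leq\sum_{k\geq r}8(2k+1)4^{-k}.
\]
By Lemma \ref{l-blocks}, $B_w$ is frequently hypercyclic.

\medskip\noindent\emph{Step 3: a mean adapted to the norm.}
By the Hahn--Banach theorem there is a sequence $\psi_k$, supported in $[1,L_k]$, such that $\sum_d\psi_k(d)f_k(d)=\|f_k\|$ and $|\sum_d\psi_k(d)x_d|\leq\|x\|$ for all $x\in X$. The norm is symmetric and $f_k$ is decreasing, so both properties survive if we replace $\psi_k$ by the decreasing rearrangement of $|\psi_k|$. Then $0\leq\psi_k\leq1$, and
\[
\lambda_k=\frac{\psi_kf_k}{\|f_k\|}
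\]
is a probability measure on $[1,L_k]$ whose masses decrease and are at most $\eta_k$. For all $S\subset\IZ$ and $m\geq0$,
\begin{equation}\label{eq-lambda}
\|f_k\one_S\|\geq\lambda_k(S),\qquad|\lambda_k(S-m)-\lambda_k(S)|\leq2m\eta_k.
\end{equation}
The second inequality holds because $\sum_{d\in\IZ}|\lambda_k(d+1)-\lambda_k(d)|=2\lambda_k(1)$.

Moreover, $\lambda_k$ is a convex combination of the uniform distributions on the intervals $[1,t]$, $t\geq1$. The coefficients are $t(\lambda_k(t)-\lambda_k(t+1))\leq t\eta_k$, and they tend to zero for each fixed $t$. Therefore, for $S\subset\IN_0$,
\begin{equation}\label{eq-dens}
\ldens S\leq\liminf_k\lambda_k(S)\leq\limsup_k\lambda_k(S)\leq\udens S.
\end{equation}

\medskip\noindent\emph{Step 4: $B_w^{-1}$ is not frequently hypercyclic.}
Let $A\subset\IN_0$ with $\ldens A>\delta>0$. By Lemma \ref{l-h}(b), it suffices to find $c>0$ such that
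\[
\Gamma=\{m\geq0:\|h\one_{A-m}\|<c\}
\]
has lower density zero. Using \eqref{eq-theta}, choose $Q$ with $\udens W_Q<\delta/24$, and set $c=2^{-Q}\delta/12$. By \eqref{eq-dens} and the definition of $\eta_j$, all large $j$ satisfy
\[
\lambda_j(A)>\delta,\qquad\lambda_j(W_Q)<\frac{\delta}{24},\qquad(L_{j-1}+2R_j)\eta_j<\frac{\delta}{24}.
\]

Fix such a $j$. The function $\Phi_j(m)=\lambda_j(A\cap(H_j+m))$ has period $b_j$ and takes values in $[0,1]$. Its average over a period is at least $\lambda_j(A)/3>\delta/3$. Hence $\Phi_j\geq\delta/6$ on at least $\delta b_j/6$ residue classes modulo $b_j$. Let $m\in[1,R_j]$ lie in one of these classes, and consider
\[
S=\big((A-m)\cap H_j\cap(L_{j-1},L_j]\big)\setminus W_Q.
\]
By \eqref{eq-lambda},
\[
\lambda_j(S)\geq\Phi_j(m)-2m\eta_j-L_{j-1}\eta_j-\lambda_j(W_Q)\geq\frac{\delta}{12}.
\]
On $S$ we have $h\geq2^{-Q}f_j$. Using \eqref{eq-lambda} again, we find that $\|h\one_{A-m}\|\geq2^{-Q}\lambda_j(S)\geq c$, that is, $m\notin\Gamma$.

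Now let $k$ be large. For each $j=k+1,\ldots,2k$ we have $R_k\leq R_j$, so the set $\Gamma\cap[1,R_k]$ misses at least $\delta b_j/6$ residue classes modulo $b_j$. These moduli are distinct primes dividing $R_k$. By the Chinese remainder theorem,
\[
\operatorname{card}(\Gamma\cap[1,R_k])\leq(1-\delta/6)^kR_k.
\]
Thus $\ldens\Gamma=0$, which completes the proof.
\end{proof}

\section{Upper frequent hypercyclicity on symmetric spaces}\label{s-ufhc}

\begin{proof}[Proof of Theorem \ref{t-ufhc}]
(a)$\Rightarrow$(b). Suppose that $X\neq c_0(\IZ)$ is of weak type. Then $f=1/\varphi$ belongs to $\widehat X$ and decreases to zero. Let $B_w$ be the shift associated with $h=\theta f$.

Put $u_0=0$, and choose integers $u_1<u_2<\cdots$ such that $u_k\in U_{p(k)}$ and
\[
2\cdot4^{u_{k-1}}(2k+1)f(4^{u_k-1})\leq1/k.
\]
The sets $A_p=4^p\IN\cap\bigcup_{k\in U_p}I_{u_k}$ have positive upper density. Let $m\in A_q\cap I_{u_k}$, $r$ and $E'$ be as in Lemma \ref{l-blocks}. If $E'$ is non-empty, then $q=p(k)$ and $p=p(k')$ for some $k'<k$, so that $r\leq k$. Thus $E'$ has at most $2\cdot4^{u_{k-1}}(2k+1)$ elements, and $h\leq f(4^{u_k-1})$ on $E'$. Hence $\|h\one_{E'}\|\leq1/r$, and $B_w$ is upper frequently hypercyclic.

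On the other hand, let $A$ be any set of positive upper density. By \eqref{eq-theta} there are integers $Q$ and $K$ with $\udens(A\setminus W_Q)>1/K$. Given $R$, we can then find $N>R$ such that $F=(A\setminus W_Q)\cap(R,N]$ has $n\geq N/K$ elements. By the subadditivity of $\varphi$,
\[
\|h\one_{A\cap(R,\infty)}\|\geq\|h\one_F\|\geq2^{-Q}\frac{\varphi(n)}{\varphi(N)}\geq\frac{2^{-Q}}{K}.
\]
So $h\one_A\notin X$. By Lemma \ref{l-h}(b), $B_w^{-1}$ is not upper frequently hypercyclic.

\medskip
(b)$\Rightarrow$(a). The case $X=c_0(\IZ)$ is the main theorem of \cite{Gro19}, and is also contained in Theorem \ref{t-pos}. So suppose that $1/\varphi\notin\widehat X$; in particular $X\neq c_0(\IZ)$. Let $B_w$ be invertible and upper frequently hypercyclic, and let $(A_p)$ and $(\varepsilon_r)$ satisfy (D$^+$). By Lemma \ref{l-bdd}, $v\in\widehat X\subset c_0(\IZ)$. Since $v^*$ is strictly positive and cannot dominate a positive multiple of $1/\varphi$,
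\begin{equation}\label{eq-liminf}
\liminf_{n\to\infty}\varphi(n)v_n^*=0.
\end{equation}
We will assemble sets for $B_w^{-1}$ from reflected pieces of the $A_p$.

Fix integers $K_p$ with $\udens A_p>4/K_p$. We claim that for all $p,R\geq1$ and $\eta>0$ there are $N>R$, $t\in\IZ$ and a set $F$ such that
\[
F\subset(R,N]\cap(t-A_p),\qquad\operatorname{card}F\geq2N/K_p,\qquad\nu(F\cup(-F))\leq\eta.
\]
Indeed, by \eqref{eq-liminf} there is $n\geq R$ with $2K_p\varphi(n)v_n^*\leq\eta$. Put $N=K_pn$. Some interval of $N$ integers contains at least $4n$ elements of $A_p$, since otherwise $\udens A_p\leq4/K_p$. So $(t-A_p)\cap[1,N]$ has at least $4n$ elements for some $t$. From this set we remove the elements $k\leq R$, and the fewer than $n$ elements $k$ with $\max(|v_k|,|v_{-k}|)>v_n^*$. The remaining set $F$ has at least $2n$ elements, and $\nu(F\cup(-F))\leq\varphi(2N)v_n^*\leq\eta$. This proves the claim.

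Let $M$ be as in \eqref{eq-shift} and $N_0=1$. Using the claim recursively, we obtain sets $F_u\subset(N_{u-1},N_u]\cap(t_u-A_{p(u)})$, $u\geq1$, with
\[
\operatorname{card}F_u\geq\frac{2N_u}{K_{p(u)}},\qquad\nu(F_u\cup(-F_u))\leq\frac{2^{-u}}{N_{u-1}M^{N_{u-1}}}.
\]
The sets $A_p'=\bigcup_{u\in U_p}F_u$ are pairwise disjoint, have positive upper density and satisfy (C$^-$). To check (D$^-$), let $m\in F_u$, $q=p(u)$ and $r=\max(p,q)$. We split the differences $m-n$, where $n\in A'_p$ and $n\neq m$, into three groups.
\begin{itemize}
\item If $n\in F_u$, then $p=q$ and $m-n=(t_u-n)-(t_u-m)\in A_q[t_u-m]$, where $t_u-m\in A_q$. By (D$^+$) these differences contribute at most $\varepsilon_r$.
\item If $n\in F_{u'}$ with $u'>u$, then $u'\geq r$, and $\nu(m-F_{u'})\leq M^m\nu(-F_{u'})\leq2^{-u'}$. The total contribution is at most $2^{1-r}$.
\item If $n\in F_{u'}$ with $u'<u$, then $u\geq r$ and $n\leq N_{u-1}$. By \eqref{eq-shift} the total contribution is at most $N_{u-1}M^{N_{u-1}}|v_m|\leq2^{-r}$.
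\end{itemize}
Altogether $\nu(-A'_p[m])\leq\varepsilon_r+3\cdot2^{-r}$, so that $B_w^{-1}$ is upper frequently hypercyclic.
\end{proof}

\begin{example}
Let $X$ be the completion of the finite sequences under the norm
\[
\|x\|=\sup_{n\geq1}\frac{1}{\sigma(n)}\sum_{k=1}^nx_k^*.
\]
For both of the following choices of $\sigma$ we have $\varphi(n)=n/\sigma(n)$.

If $\sigma(n)=n^{1-1/p}$ with $1<p<\infty$, then $\widehat X$ is weak $\ell^p$ and $1/\varphi\in\widehat X\setminus X$. On $X$, neither frequent nor upper frequent hypercyclicity of shifts is preserved by inversion.

If $\sigma(n)=1+\log n$, then $(1/n)\in\widehat X\setminus X$ but $1/\varphi\notin\widehat X$. On this space upper frequent hypercyclicity of shifts is preserved by inversion, while frequent hypercyclicity is not.
\end{example}

\section{Arbitrary Furstenberg families}\label{s-arb}

On $c_0(\IZ)$, inversion preserves $\cA$-hypercyclicity of shifts for upper Furstenberg families by \cite[Theorem 14]{Gro19}, and for density families by Theorem \ref{t-pos}. Some hypothesis on $\cA$ is needed.

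\begin{example}
Let $X=c_0(\IZ)$ and $A_p=\{4^u:u\in U_p\}$. Let $\cA$ be the family of sets that contain all but finitely many elements of some $A_p$. Put $h=1/p$ on $A_p$, $p\geq1$, and $h=0$ elsewhere, and let $B_w$ be the shift associated with $h$.

Let $m=4^u\in A_q$ and $n=4^{u'}\in A_p$ with $u'<u$, and let $|i|\leq r=\max(p,q)$. Then $r\leq u$, so that $m-n>r$ and $4^{u-1}<m-n+i<4^{u+1}$. Thus $h(m-n+i)\neq0$ forces $i=n$. In that case $r\geq n>p$, so that $r=q$ and $h(m-n+i)=h(m)=1/r$. By Lemma \ref{l-h}(a), $B_w$ is $\cA$-hypercyclic.

However, $h\one_A\notin c_0(\IZ)$ for every $A\in\cA$. By Lemma \ref{l-h}(b), $B_w^{-1}$ is not $\cA$-hypercyclic.
\end{example}

\end{document}
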